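\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}

\title{Gate-optimal quantum search with many marked elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many non-oracle gates are needed to find one of $K$ marked elements among $N$ with a nearly optimal number of queries. With $(1+\eps)\frac{\pi}{4}\sqrt{N/K}$ queries and error probability $\eps$, the answer is
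\[
\Theta\Big(\sqrt{N/K}\,\log N\cdot\min\Big\{1,\frac{\log(1/\eps)}{\log(N/K)}\Big\}\Big)
\]
for every $K$ up to a constant fraction of $N$. The case $K=1$ is due to Bria\'nski et al., whose algorithm for larger $K$ spends $\calO(\log K)$ gates per query and loses the constant $\frac\pi4$. We keep that constant and, for $K\le N^{1-\Omega(1)}$ and fixed $\eps$, spend $\calO(1)$ gates per query. The algorithm places diffusers on nested random sets of qubits and is analysed by small-set expansion. The lower bound allows intermediate measurements and classical control. We also treat an unknown number of marked elements, and find the minimum of $N$ items with $\calO(\sqrt N)$ comparisons and $\calO(\sqrt N)$ other gates.
\end{abstract}

\section{Introduction}

An instance of \emph{unstructured search} is a set $S\subseteq\{0,1\}^n$ of $K$ marked elements among $N=2^n$. It is accessible through an oracle that negates the amplitudes of marked elements, and the goal is to output a member of $S$. Grover's algorithm \cite{grover96,bbht} does so with about $\frac\pi4\sqrt{N/K}$ queries. Each query is followed by a diffuser on all $n$ qubits, so the algorithm also uses $\Theta(\sqrt{N/K}\log N)$ non-oracle gates. We determine how much of this second cost can be avoided.

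\subsection{Prior work}

For $K=1$, Grover \cite{groverfast} lowered the gate count to $\calO(\sqrt N\log\log N)$, and Arunachalam and de Wolf \cite{adw} lowered it to $\calO(\sqrt N\log\log^*N)$. The latter authors asked whether similar savings are possible with several marked elements. Bria\'nski, Gwinner, Hlembotskyi, Jarnicki, Pli\'s and Szady then settled the case $K=1$.

\begin{thm}[\cite{brianski}]\label{thm:old}
For every $\eps\in(0,1)$, a unique marked element can be found with certainty using $(1+\eps)\frac\pi4\sqrt N$ queries and $\calO(\log(1/\eps)\sqrt N)$ non-oracle gates.
\end{thm}

They also gave a corresponding lower bound for circuits without intermediate measurements. For $K>1$ they isolated one marked element with an affine hash function, following \cite{vv}.

\begin{thm}[\cite{brianski}]\label{thm:oldmulti}
Given $\lceil\log K\rceil$, a marked element can be found with probability at least $1/16$ using $\calO(\sqrt{N/K})$ queries and $\calO(\sqrt{N/K}\log K)$ non-oracle gates.
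\end{thm}

Hashing loses the constant $\frac\pi4$. Moreover, for $K=N^{\Omega(1)}$ this gate count is of the same order as that of Grover's algorithm.

More recently, Burke and McGoldrick removed the global diffuser altogether \cite{burke1} and gave another exact algorithm for $K=1$ with $\Theta(\sqrt N)$ queries and gates \cite{burke2}. Both constructions require the target to factorise over a known partition of the qubits. For an arbitrary marked set we know of no improvement on Theorem~\ref{thm:oldmulti}, and of no lower bound showing that the number of gates per query has to grow with $K$.

\subsection{Our results}

For $1\le K\le N/2$ and $\eps\in(0,\frac12]$ put
\[
\Gamma=\Gamma(N,K,\eps)=\sqrt{N/K}\,\log N\cdot\min\Big\{1,\frac{\log(1/\eps)}{\log(N/K)}\Big\}.
\]
All constants hidden by asymptotic notation in this paper are absolute.

\begin{thm}\label{thm:main}
Let $N=2^n$, $1\le K\le N/2$ and $\eps\in(0,\frac12]$. There is an algorithm that makes at most $\lceil(1+\eps)\frac\pi4\sqrt{N/K}\,\rceil$ queries, uses $\calO(\Gamma)$ non-oracle gates, and, for every oracle marking exactly $K$ elements, outputs one of them with probability at least $1-\eps$. If $N/K\ge n^4$, the algorithm can be taken to be a single fixed circuit followed by a measurement.
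\end{thm}

For $K\le N^{0.99}$, say, the gate count is $\calO(\log(1/\eps)\sqrt{N/K})$. Thus the trade-off of Theorem~\ref{thm:old} holds throughout this range, and the factor $\log K$ of Theorem~\ref{thm:oldmulti} disappears. For denser sets a factor $\log N/\log(N/K)$ remains, which is never more than $1+\log K$. Both this factor and the dependence on $\eps$ are necessary.

\begin{thm}\label{thm:lower}
There is a constant $\mu_0>0$ such that, for $1\le K\le\mu_0N$ and $\eps\in(0,\frac12]$, every algorithm with the query count and success probability of Theorem~\ref{thm:main} uses $\Omega(\Gamma)$ non-oracle gates. This holds even if the algorithm has ancillas, applies each query to qubits of its choice, and adapts to intermediate measurements.
\end{thm}

A subcube explains where the factor comes from. If $S$ is defined by fixing $\log(N/K)$ unknown coordinates, a diffuser is useless unless it touches one of them. To do so with constant probability it must act on about $\log N/\log(N/K)$ qubits. In the other direction, hypercontractivity shows that no set is much worse than a subcube: resampling that many random coordinates of a typical marked element is likely to give an unmarked one. This is enough to run a recursion of small diffusers directly on $S$, without isolating a marked element.

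Our next bound applies to any number of queries.

\begin{thm}\label{thm:tradeoff}
Let $1\le K\le N/4$. If an algorithm with $Q$ queries and $G$ non-oracle gates succeeds with probability at least $\frac12$ on every oracle marking $K$ elements, then
\[
Q\cdot\Big(1+G\,\frac{\log(N/K)}{\log N}\Big)=\Omega(N/K).
\]
If all queries use the same ordered input register, the second factor alone is $\Omega(\sqrt{N/K})$, whatever the value of $Q$.
\end{thm}

Finally, the savings do not depend on knowing $K$.

\begin{thm}\label{thm:unknown}
There is an algorithm that, given an oracle marking an unknown number $K\ge1$ of elements, finds one with probability $1$. In expectation it makes $\calO(\sqrt{N/K})$ queries and uses $\calO\big(\sqrt{N/K}\,\log N/\log(2N/K)\big)$ non-oracle gates.
\end{thm}

\begin{cor}\label{cor:min}
Given a comparison oracle for a total order on $\{0,1\}^n$, the least element can be found with probability at least $2/3$ using $\calO(\sqrt N)$ queries and $\calO(\sqrt N)$ non-oracle gates.
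\end{cor}

\subsection{Further remarks}

For $K=1$ our construction can be made exact, which recovers Theorem~\ref{thm:old} (Remark~\ref{rem:exact}). For general $K$ we obtain either error $\eps$ with worst-case costs, or no error with expected costs. We do not know whether certainty and these worst-case costs can be achieved together.

Our lower bounds concern worst-case costs. As in the earlier papers, we count neither the gates inside the oracle nor classical computation.

\subsubsection*{Organization}

Section~\ref{sec:prelim} fixes the model and states the two results we rely on. Section~\ref{sec:circuit} proves the first part of Theorem~\ref{thm:main}, and Section~\ref{sec:fixed} the second. Section~\ref{sec:opt} proves Theorems~\ref{thm:lower} and~\ref{thm:tradeoff}. Section~\ref{sec:unknown} proves Theorem~\ref{thm:unknown} and Corollary~\ref{cor:min}.

\section{Preliminaries}\label{sec:prelim}

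Logarithms are binary unless a base is shown. We write $[n]=\{1,\dots,n\}$, $\mu=K/N$ and $\theta=\arcsin\sqrt\mu$, and $\ket u$ is the uniform superposition on $n$ qubits. We use freely that, for $x\in[0,1]$,
\[
x\le\arcsin x\le\min\{x(1+x^2),\ \pi x/2\}.
\]

The oracle $O$ negates $\ket x$ for $x\in S$ and fixes the other basis vectors. A \emph{query} applies $O$ to an ordered tuple of $n$ distinct qubits, possibly controlled by one further qubit. A controlled query is the usual bit-flip query up to two Hadamard gates. A \emph{gate} is a CNOT or a one-qubit unitary.

An \emph{algorithm} is a finite rooted tree together with a fixed initial state, which is $\ket{0\dots0}$ in our constructions. Each internal node applies a gate, makes a query, measures a qubit in the computational basis, or tosses a coin. Nodes of the last two kinds have one child per outcome, and each leaf is labelled by an output. The query and gate counts are maxima over root-to-leaf paths. Only in Theorem~\ref{thm:unknown} is the tree infinite and the cost an expectation.

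For $B\subseteq[n]$, a \emph{$B$-cell} is a subset of $\{0,1\}^n$ obtained by fixing all coordinates outside $B$. The \emph{diffuser} $D_B$ acts on the span of each $B$-cell $F$ as $2\ket{u_F}\bra{u_F}-\id$, where $\ket{u_F}$ is the uniform superposition over $F$. It is the usual diffuser on the qubits in $B$ and costs $\calO(|B|)$ gates. In particular, $D_\emptyset=\id$ costs none. We abbreviate $D_{[n]}$ to $D$.

\begin{thm}[Amplitude amplification \cite{bhmt}]\label{thm:aa}
Let $W$ be a unitary with $W\ket u=\sin\varphi\ket g+\cos\varphi\ket b$, where $\varphi\in[0,\frac\pi2]$ and the unit vectors $\ket g,\ket b$ are supported on marked and unmarked elements respectively. Then $R=WDW^\dagger O$ rotates their plane by $2\varphi$ from $\ket b$ towards $\ket g$. Hence the marked part of $R^tW\ket u$ is $\sin((2t+1)\varphi)\ket g$.

If $\varphi>0$ is known, then $\lceil\frac{\pi}{4\varphi}-\frac12\rceil$ modified rounds give a marked element with certainty. Each uses $W$, $W^\dagger$, one query and $\calO(n)$ gates.
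\end{thm}

The explicit count in the second part is stated in \cite[Theorem 1]{adw}. We call its case $W=\id$ \emph{exact Grover search}.

Let $p_B(x)$ be the fraction of marked elements in the $B$-cell of $x$, and put
\[
c(B)=\frac1K\sum_{x\in S}p_B(x).
\]
This is the probability that a uniformly random marked element stays marked when its coordinates in $B$ are resampled. The following is a standard consequence of the hypercontractive inequality \cite{bonami,kkl}.

\begin{thm}[Small-set expansion {\cite[Section 9.5]{odonnell}}]\label{thm:sse}
Let $S$ be nonempty, and let $B$ contain each coordinate independently with probability $\delta\in[0,1]$. Then $\E\,c(B)\le\mu^{\delta/(2-\delta)}\le\mu^{\delta/2}$.
\end{thm}

In terms of the correlation $\rho=1-\delta$ used in \cite{odonnell}, the first exponent is $(1-\rho)/(1+\rho)$.

\section{Structure of the nested circuit}\label{sec:circuit}

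\begin{ddef}\label{def:W}
For a \emph{chain} $B_1\subseteq\dots\subseteq B_L\subseteq[n]$ define
\[
W_0=\id,\qquad W_j=W_{j-1}\,D_{B_j}\,W_{j-1}^\dagger\,O\,W_{j-1}\quad(1\le j\le L),
\]
and write $W=W_L$.
\end{ddef}

The circuit $W$ makes $(3^L-1)/2$ queries and uses $\calO(\sum_j3^{L-j}|B_j|)$ gates. This is the recursion of \cite{brianski}, with nested sets in place of disjoint blocks. Recursive amplification over nested regions goes back to \cite{aa}, and nested diffusers also appear in \cite{adw,burke2}. What we add is the choice of the chain and an analysis valid for every $S$.

\subsection{Obtaining the recurrence for the marked amplitudes}

For $x\in S$ put $w_j(x)=\sqrt N\bra xW_j\ket u$ and $r(x)=3^{-L}w_L(x)$. If every level tripled the amplitude of $x$, we would have $r(x)=1$. We bound the shortfall by the \emph{loss} of the chain,
\[
\Lambda=\frac43\sum_{j=1}^L9^{j-1}c(B_j).
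\]

\begin{lem}\label{lem:rec}
For every chain and every nonempty $S$, the numbers $r(x)$ lie in $[-1,1]$, and
\[
\frac1K\sum_{x\in S}(1-r(x))\le\Lambda.
\]
\end{lem}

\begin{proof}
Fix $j$ and $x\in S$, and let $F$ be the $B_j$-cell of $x$. The span of $F$ is preserved by $O$ and by $D_{B_1},\dots,D_{B_j}$. The unit vector $\ket v=W_{j-1}\ket{u_F}$ therefore has coordinate $w_{j-1}(y)/\sqrt{|F|}$ at each $y\in F\cap S$. Its marked part has squared norm
\[
a_j(x)=\frac1{|F|}\sum_{y\in F\cap S}w_{j-1}(y)^2\in[0,1].
\]
By Definition~\ref{def:W},
\[
W_j\ket{u_F}=(2\ket v\bra v-\id)\,O\ket v=2(1-2a_j(x))\ket v-O\ket v .
\]
Reading off the coordinate at $x$ gives $w_j(x)=(3-4a_j(x))\,w_{j-1}(x)$. As $w_0=1$, we obtain
\[
r(x)=\prod_{j=1}^L\Big(1-\frac43a_j(x)\Big),
\]
where every factor lies in $[-\frac13,1]$.

The recurrence also shows that $|w_{j-1}|\le3^{j-1}$ on $S$, so $a_j(x)\le9^{j-1}p_{B_j}(x)$. Telescoping the product,
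\[
1-r(x)=\sum_{j}\frac43a_j(x)\prod_{i<j}\Big(1-\frac43a_i(x)\Big)\le\frac43\sum_j9^{j-1}p_{B_j}(x).
\]
It remains to average over $x\in S$.
\end{proof}

\subsection{Choosing the chain}

Let $m\ge1$ be a real number, $s$ a positive integer and $L=\lceil\log_3m\rceil$. We consider sets of density $\mu\le2^{-m}$ and aim for loss $2^{-s}$. The construction is used when
\begin{equation}\label{eq:regime}
m\ge12s+32L .
\end{equation}
If \eqref{eq:regime} fails, then $m<24s$ or $m<64\lceil\log_3m\rceil$. In both cases $m=\calO(s)$, so a budget of $\calO(sn/m)$ gates per query pays for the full diffuser $D$.

\begin{lem}\label{lem:chain}
Assume \eqref{eq:regime}. There is a distribution on chains, depending only on $n,m,s$, such that $W$ always uses $\calO(3^Lsn/m)$ gates, and $\E\Lambda\le2^{-s}$ for every nonempty $S$ with $\mu\le2^{-m}$.
\end{lem}

\begin{proof}
Put $\delta_j=2(s+4j)/m$, which is at most $1$ for $j\le L$. Give each coordinate an independent uniform label in $[0,1]$, and let $B_j$ consist of the coordinates with label at most $\delta_j$. By Theorem~\ref{thm:sse}, $\E\,c(B_j)\le2^{-s-4j}$, so
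\[
\E\Lambda\le\frac43\,2^{-s}\sum_{j\ge1}\frac{9^{j-1}}{16^j}=\frac4{21}\,2^{-s}.
\]
Moreover,
\[
\E\sum_j3^{-j}|B_j|\le\frac{2n}m\sum_{j\ge1}3^{-j}(s+4j)=\frac{(s+6)n}m\le\frac{7sn}m .
\]
Condition on the event $\sum_j3^{-j}|B_j|\le14sn/m$, which gives the gate count. By Markov's inequality this event has probability at least $\frac12$. Since $\Lambda\ge0$, conditioning at most doubles $\E\Lambda$.
\end{proof}

Put $z=3^L\sqrt\mu$. Under \eqref{eq:regime} we have $z\le2^{-6s}$. The marked part of $W\ket u$ is
\begin{equation}\label{eq:marked}
\frac z{\sqrt K}\sum_{x\in S}r(x)\ket x .
\end{equation}
Its norm is $\sin\varphi=z\bar r$, where $\bar r=(\frac1K\sum_{x\in S}r(x)^2)^{1/2}$. Lemma~\ref{lem:rec} gives $1-\Lambda\le\bar r\le1$, and hence
\begin{equation}\label{eq:phi}
z(1-\Lambda)\le\varphi\le z(1+z^2).
\end{equation}

\subsection{Proof of the first part of Theorem~\ref{thm:main}}

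After $T$ iterations, Grover's algorithm outputs each marked element with probability $\sin^2((2T+1)\theta)/K$. We show that these probabilities can be reproduced with few gates and no additional queries.

\begin{prop}\label{prop:sim}
Let $m\ge1$, $\eps\in(0,\frac12]$, and let $T\ge0$ be an integer. There is an algorithm, depending only on $n,m,\eps,T$, that makes at most $T$ queries and uses
\[
\calO\big(n+Tn\min\{1,\log(1/\eps)/m\}\big)
\]
gates, such that for every nonempty $S$ with $\mu\le2^{-m}$ and $(2T+1)\theta\le\frac\pi2$,
\begin{equation}\label{eq:sim}
\sum_{x\in S}\Big|\Pr[\text{the output is }x]-\frac{\sin^2((2T+1)\theta)}K\Big|\le\eps .
\end{equation}
\end{prop}

\begin{proof}
Take $s=\lceil\log(1/\eps)\rceil+4$. If \eqref{eq:regime} fails, Grover's algorithm itself meets the gate bound, so assume that it holds. If $2T+1<3^L$, output a uniformly random string. The sum in \eqref{eq:sim} is then at most $(3^L\theta)^2\le4z^2\le\eps$.

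Otherwise let $t$ be the largest integer with $(2t+1)3^L\le2T+1$. Sample a chain from Lemma~\ref{lem:chain}, prepare $(WDW^\dagger O)^tW\ket u$, and measure. The number of queries is
\[
(2t+1)\frac{3^L-1}2+t=\frac{(2t+1)3^L-1}2\le T .
\]
Since $3^L\ge m$, the number of gates is $\calO\big((2t+1)(3^Lsn/m+n)\big)=\calO(Tsn/m)$. This is within the stated bound, because $s\le m$.

Fix the chain. We claim that the sum in \eqref{eq:sim} is at most $6\Lambda+6z$. If $\bar r=0$, then $\Lambda\ge1$ and this is trivial. Otherwise, by Theorem~\ref{thm:aa} and \eqref{eq:marked}, each $x\in S$ is output with probability
\[
\sin^2((2t+1)\varphi)\cdot\frac{r(x)^2}{K\bar r^2}.
\]

Consider the first factor. From \eqref{eq:phi} and $z\le3^L\theta\le z(1+z^2)$ we get $|\varphi-3^L\theta|\le3^L\theta(\Lambda+z^2)$. By the choice of $t$,
\[
|(2t+1)\varphi-(2T+1)\theta|\le\frac\pi2(\Lambda+z^2)+2\cdot3^L\theta\le2\Lambda+6z .
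\]
The function $\sin^2$ is $1$-Lipschitz, so the first factor is within $2\Lambda+6z$ of $\sin^2((2T+1)\theta)$.

For the second factor, both $r(x)^2/(K\bar r^2)$ and $1/K$ are at least $r(x)^2/K$. Hence
\[
\sum_{x\in S}\Big|\frac{r(x)^2}{K\bar r^2}-\frac1K\Big|\le2(1-\bar r^2)\le4\Lambda .
\]
This proves the claim. Averaging over the chain bounds the sum in \eqref{eq:sim} by $12\cdot2^{-s}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
Let $m=\log(N/K)$. If $\eps<8\mu$, then $\log(1/\eps)\ge\max\{1,m-3\}\ge m/4$, and exact Grover search meets both bounds.

Otherwise take the largest $T$ with $(2T+1)\theta\le\frac\pi2$. Then $T\le\frac\pi4\sqrt{N/K}$ and
\[
\sin^2((2T+1)\theta)\ge\cos^22\theta\ge1-4\mu\ge1-\eps/2 .
\]
Apply Proposition~\ref{prop:sim} with error $\eps/2$. The additive term $n$ is $\calO(\Gamma)$, since $2^{m/2}/m$ is bounded away from zero.
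\end{proof}

\begin{remark}\label{rem:exact}
For $K=1$, neither $\Lambda$ nor $\varphi$ depends on which element is marked. Take $m=n$ and $s=\lceil\log(1/\eps)\rceil+4$. If \eqref{eq:regime} holds, fix a chain with $\Lambda\le2^{-s}$ and use the exact form of Theorem~\ref{thm:aa}. By \eqref{eq:phi} this takes at most
\[
3^L\Big(\frac\pi{4\varphi}+1\Big)\le\Big(\frac{\pi}{4(1-2^{-s})}+z\Big)\sqrt N\le(1+\eps)\frac\pi4\sqrt N
\]
queries. If \eqref{eq:regime} fails, use exact Grover search. So for $K=1$, Theorem~\ref{thm:main} holds with no error.
\end{remark}

\section{A fixed circuit}\label{sec:fixed}

A single chain can be bad, since $S$ may be a union of $B_1$-cells. To remove the randomness, we find a short list of chains that is good on average for every $S$, and let each chain perform an equal share of the rotation.

Throughout this section $m=\log(N/K)\ge4\log n$ and $s=\lceil\log(1/\eps)\rceil+8$. We assume \eqref{eq:regime}, as otherwise exact Grover search is a fixed circuit with the required costs. Put $M=n\,4^s\,81^L$. Then
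\begin{equation}\label{eq:Mz}
Mz=n\,4^s\,243^L\,2^{-m/2}\le2^{2s+8L-m/4}\le2^{-s}.
\end{equation}

\begin{lem}\label{lem:list}
There are $M$ chains, each obeying the gate bound of Lemma~\ref{lem:chain}, whose losses satisfy $\frac1M\sum_i\Lambda_i\le2^{1-s}$ for every $S$ of size $K$.
\end{lem}

\begin{proof}
Let $f$ be the indicator function of $S$, with Fourier coefficients $\hat f(U)$ for $U\subseteq[n]$. By Parseval's identity, the weights $\nu(U)=\hat f(U)^2/\mu$ sum to $1$. The function $p_B$ is obtained from $f$ by deleting the Fourier terms with $U\cap B\ne\emptyset$. Thus $c(B)=\sum_{U\cap B=\emptyset}\nu(U)$, and
\[
\Lambda=\sum_U\nu(U)\,Y_U,\qquad Y_U=\frac43\sum_{j:\,U\cap B_j=\emptyset}9^{j-1}\in[0,9^L].
\]
The variables $Y_U$ depend on the chain but not on $S$.

Sample $M$ independent chains from Lemma~\ref{lem:chain}. By Hoeffding's inequality, the empirical mean of a given $Y_U$ exceeds $\E Y_U+2^{-s}$ with probability at most $\exp(-2M4^{-s}81^{-L})=e^{-2n}$. So with probability at least $1-2^{-n}$ this happens for no $U$. In that case $\frac1M\sum_i\Lambda_i\le\E\Lambda+2^{-s}\le2^{1-s}$ for all $S$ of size $K$ at once.
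\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
Let $W^{(i)}$ be the circuit of the $i$th chain, and split into marked and unmarked parts:
\[
\ket u=\sin\theta\ket g+\cos\theta\ket b,\qquad W^{(i)}\ket u=\sin\varphi_i\ket{g_i}+\cos\varphi_i\ket{b_i}.
\]
Put $R_i=W^{(i)}D\,W^{(i)\dagger}O$. Add a flag qubit, which is in the state $\ket0$ whenever it is not shown. Let $C_i$ be the circuit that flips the flag on marked elements, applies $W^{(i)}$ controlled on the flag being $0$, and again flips the flag on marked elements. Each flip takes one controlled query.

With $t=\lfloor\pi/(4Mz)\rfloor$, our circuit prepares $\ket u$ and applies the \emph{stages} $C_i^\dagger R_i^tC_i$ for $i=1,\dots,M$.

\emph{Costs.} A stage makes $t3^L+3^L+3$ queries. By \eqref{eq:Mz} the total is at most
\[
M(t+2)3^L\le\Big(\frac\pi4+2Mz\Big)\frac1{\sqrt\mu}\le(1+\eps)\frac\pi4\sqrt{N/K}.
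\]
Adding a control multiplies a gate count by a constant. So the number of gates is $\calO(M(t+1)3^Lsn/m)=\calO(\Gamma)$.

\emph{One stage.} Let $\mathcal H$ be the span of $\ket b$ and the marked basis vectors. Let $I_i$ be the isometry on $\mathcal H$ that sends $\ket b$ to $\ket{b_i}$ and fixes the marked basis vectors. The circuit $C_i$ also fixes the marked basis vectors. The flag flip fixes $\ket b$ and $\ket{b_i}$, so
\[
\|C_i\ket b-\ket{b_i}\|=\|W^{(i)}\ket b-\ket{b_i}\|\le\|\ket b-\ket u\|+\|W^{(i)}\ket u-\ket{b_i}\|\le\theta+\varphi_i\le4z .
\]
Hence $C_i$ and $I_i$ differ by at most $4z$ on unit vectors of $\mathcal H$.

For a vector $v$ supported on $S$, let $X(v)=\ket v\bra b-\ket b\bra v$. This is an anti-Hermitian operator of norm $\|v\|$. Put $E_i=\exp(2tX(\varphi_ig_i))$.

The operator $R_i$ rotates the plane of $\ket{b_i},\ket{g_i}$ by $2\varphi_i$. It fixes the marked vectors orthogonal to $\ket{g_i}$, since both of its reflections negate them. Thus $R_i^tI_i=I_iE_i$, and for every unit vector $\psi\in\mathcal H$,
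\begin{equation}\label{eq:stage}
\|C_i^\dagger R_i^tC_i\psi-E_i\psi\|=\|R_i^tC_i\psi-C_iE_i\psi\|\le8z .
\end{equation}

Now compare $E_i$ with $E=\exp(2tX(zg))$. We have $0\le\varphi_i-\sin\varphi_i\le z^3$ and $(1-r(x))^2\le2(1-r(x))$. So \eqref{eq:marked} and Lemma~\ref{lem:rec} give $\|\varphi_ig_i-zg\|\le z^3+z\sqrt{2\Lambda_i}$. Since $\|e^X-e^{X'}\|\le\|X-X'\|$ for anti-Hermitian $X,X'$,
\begin{equation}\label{eq:ideal}
\|E_i-E\|\le2tz\big(z^2+\sqrt{2\Lambda_i}\big).
\end{equation}

\emph{All stages.} The operator $E^M$ rotates $\ket b$ towards $\ket g$ by $2Mtz\in[\frac\pi2-2Mz,\frac\pi2]$. By Lemma~\ref{lem:list} and concavity, the mean of $\sqrt{2\Lambda_i}$ is at most $2^{1-s/2}$. Summing \eqref{eq:stage} and \eqref{eq:ideal} over $i$, we find that the distance from the final state to $\ket g$ is at most
\[
\theta+8Mz+\frac\pi2\big(z^2+2^{1-s/2}\big)+2Mz\le16\cdot2^{-s/2}.
\]
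The measurement therefore fails with probability at most $2^{8-s}\le\eps$.
\end{proof}

\section{Optimality}\label{sec:opt}

We use the hybrid method \cite{bbbv} in its angular form \cite{zalka,dh,brianski}. The idea of examining queries in pairs, and showing that a pair separated by few gates makes less progress, is from \cite{brianski}. We apply it to a new family of oracles, with an estimate that remains valid under adaptive measurements.

In this section $\mu\le\frac14$, $m=\log(N/K)$ and $\ell=\lceil m\rceil\le\min\{n,2m\}$. For a permutation $\sigma$ of $[n]$ and $y\in\mathbb Z_N$ define
\[
S_{\sigma,y}=\Big\{x:\ \sum_{i=1}^nx_{\sigma(i)}2^{n-i}\in\{y,y+1,\dots,y+K-1\}\pmod N\Big\}.
\]
We take $S=S_{\sigma,y}$ with $\sigma$ and $y$ uniformly random, and call $\sigma(1),\dots,\sigma(\ell)$ the \emph{leading positions}.

\begin{obs}\label{obs:family}
Fix $\sigma$.
\begin{enumerate}
\item[(a)] Every string lies in $S_{\sigma,y}$ for exactly $K$ values of $y$.
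\item[(b)] A set of strings that is constant on all but $k$ of the leading positions meets $S_{\sigma,y}$ for at most $2K\cdot2^k$ values of $y$.
\end{enumerate}
\end{obs}

\begin{proof}
Part (a) is immediate. For (b), fixing all leading positions confines the sum to an interval of $2^{n-\ell}\le K$ integers. Such an interval meets fewer than $2K$ of the cyclic intervals of length $K$, and the given set is covered by $2^k$ such intervals.
\end{proof}

Fix an algorithm. For a downward path $h$ in its tree, let $A_h^S$ be the product of the operations performed in going from the first node of $h$ to the last. A measurement contributes the projector onto its outcome, and a coin contributes the square root of the probability of its outcome.

A \emph{cut} is a set of nodes that meets every root-to-leaf path exactly once. Consider cuts $\calC_0,\dots,\calC_w$ that every path meets in weakly increasing order of depth, where $\calC_0$ is the root and $\calC_w$ is the set of leaves. An \emph{$i$-segment} is a downward path from $\calC_{i-1}$ to $\calC_i$, possibly of length zero. The map
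\[
V_i^S:\ \ket v\otimes\psi\ \longmapsto\sum_{i\text{-segments }h\text{ starting at }v}\ket{\text{last node of }h}\otimes A_h^S\psi
\]
is an isometry.

In the \emph{empty run} no element is marked. Its states are $\psi_i=V_i^\emptyset\cdots V_1^\emptyset\psi_0$. For an $i$-segment $h$, let $\psi_h$ be the unnormalised component of $\psi_{i-1}$ at the first node of $h$. The numbers $\Pr(h)=\|A_h^\emptyset\psi_h\|^2$ form a probability distribution on $i$-segments that is independent of $\sigma$ and $y$. Put
\[
d_i^2=\E_{\sigma,y}\|(V_i^S-V_i^\emptyset)\psi_{i-1}\|^2=\E_{\sigma,y}\sum_h\|(A_h^S-A_h^\emptyset)\psi_h\|^2 .
\]

\begin{lem}\label{lem:hybrid}
If the algorithm succeeds with probability at least $p$ on every $S_{\sigma,y}$, then
\[
\arcsin\sqrt p\le\theta+\sum_{i=1}^w2\arcsin(d_i/2).
\]
\end{lem}

\begin{proof}
Let $\Psi_i$ be the normalised direct sum, over all $(\sigma,y)$, of the unit vectors $V_w^S\cdots V_{i+1}^S\psi_i$. Then $\|\Psi_{i-1}-\Psi_i\|=d_i$, so the spherical distance between these points is $2\arcsin(d_i/2)$.

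Let $\Pi$ project onto the components whose leaf is labelled by an element of $S_{\sigma,y}$. We have $\|\Pi\Psi_0\|^2\ge p$, whereas $\|\Pi\Psi_w\|^2=\mu$ by Observation~\ref{obs:family}(a). For a unit vector $\Psi$, the number $\arcsin\|\Pi\Psi\|$ is its spherical distance from the unit sphere of $\ker\Pi$. The triangle inequality completes the proof.
\end{proof}

Call a qubit \emph{idle} on a segment $h$ if no gate of $h$ acts on it. For an assignment $\xi$ of bits to the idle qubits, let $\Pi_\xi$ be the corresponding projector. Queries and measurement projectors are diagonal, so $\Pi_\xi$ commutes with every operation on $h$.

For fixed $\sigma$, a query on $h$ has the form $\id-2P_y$ with $P_y$ a diagonal projector. Its \emph{width} $k$ is the number of leading positions wired to qubits that are not idle. Observation~\ref{obs:family}(b) shows that, for each $\xi$,
\begin{equation}\label{eq:few}
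P_y\Pi_\xi=0\quad\text{for all $y$ outside a set of size at most }2K\cdot2^k .
\end{equation}
This exceptional set depends only on $\sigma$, $\xi$ and the input register of the query.

\begin{lem}\label{lem:pair}
Suppose that every $i$-segment begins with a query, ends with a second query, and contains no other query. Let $\gamma$ be the expected number of gates on an $i$-segment under $\Pr(h)$. Then
\[
d_i^2\le16\mu\Big(1-\frac15\,2^{-8\gamma m/n}\Big).
\]
\end{lem}

\begin{proof}
Fix $\sigma$. For a segment $h$ write $U=A_h^\emptyset$ and $A_h^S=(\id-2P'_y)U(\id-2P_y)$, and let $k,k'$ be the widths of the two queries. All of these depend on $h$, but $P_y$ depends only on its first node. Multiplying by the unitary $\id-2P'_y$ gives
\begin{equation}\label{eq:diff}
\|(A_h^S-U)\psi_h\|^2=4\|(P'_yU-UP_y)\psi_h\|^2 .
\end{equation}

By Observation~\ref{obs:family}(a), $\sum_yP_y=KC$. Here $C$ projects onto the control qubit being $1$, and $C=\id$ if there is no control. Likewise $\sum_yP'_y=KC'$. Adjoin $K$ extra indices $y$, each with $P_y=\id-C$ and $P'_y=\id-C'$. From now on, sums over $y$ include these indices, so that
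\[
\sum_yP_y=\sum_yP'_y=K\,\id .
\]
The operators $U^\dagger U$ of the segments starting at a given node sum to $\id$. It follows that
\[
\sum_{h,y}\|UP_y\psi_h\|^2=\sum_{h,y}\|P'_yU\psi_h\|^2=K,
\]
and the parallelogram law yields
\begin{equation}\label{eq:par}
\sum_{h,y}\|(P'_yU-UP_y)\psi_h\|^2=4K-\sum_{h,y}\|(P'_yU+UP_y)\psi_h\|^2 .
\end{equation}

Fix $h$ and $\xi$. The vectors $(P'_yU+UP_y)\Pi_\xi\psi_h$ add up, over $y$, to $2KU\Pi_\xi\psi_h$. By \eqref{eq:few}, at most $2K(2^k+2^{k'})+K\le5K2^{k+k'}$ of them are nonzero. The Cauchy--Schwarz inequality gives
\[
\sum_y\|(P'_yU+UP_y)\Pi_\xi\psi_h\|^2\ge\frac45K\,2^{-k-k'}\|U\Pi_\xi\psi_h\|^2 .
\]
Different $\xi$ contribute orthogonal vectors. Hence the last sum in \eqref{eq:par} is at least $\frac45K\sum_h\Pr(h)2^{-k-k'}$. Discarding the extra indices on the left of \eqref{eq:par} and using \eqref{eq:diff}, we obtain
\[
d_i^2\le16\mu\Big(1-\frac15\,\E_\sigma\sum_h\Pr(h)\,2^{-k-k'}\Big).
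\]

A segment with $g$ gates has at most $2g$ qubits that are not idle. Each position is leading with probability $\ell/n\le2m/n$, so $\E_\sigma(k+k')\le8gm/n$. Jensen's inequality finishes the proof.
\end{proof}

The next estimate allows any number of queries on a segment.

\begin{lem}\label{lem:window}
Suppose that every $i$-segment contains at most $\lceil n/\ell\rceil$ gates, and let $q_i$ be the expected number of queries on an $i$-segment under $\Pr(h)$. Then $d_i^2\le8e^4\mu\,q_i$. If all queries use the same ordered input register, then also $d_i^2\le8e^4\mu$.
\end{lem}

\begin{proof}
For fixed $\sigma$, let $Y(h,\xi)$ be the union of the exceptional sets in \eqref{eq:few} over the queries on $h$. If $y\notin Y(h,\xi)$, all these queries act trivially on the range of $\Pi_\xi$, so $\Pi_\xi A_h^S\psi_h=\Pi_\xi A_h^\emptyset\psi_h$.

Thus the unit vectors $V_i^S\psi_{i-1}$ and $V_i^\emptyset\psi_{i-1}$ agree on all components $(h,\xi)$ with $y\notin Y(h,\xi)$. Their remaining parts must then have equal norms, and so
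\[
\|(V_i^S-V_i^\emptyset)\psi_{i-1}\|^2\le4\sum_{(h,\xi):\,y\in Y(h,\xi)}\|\Pi_\xi A_h^\emptyset\psi_h\|^2 .
\]
Averaging over $y$ and $\sigma$ and using \eqref{eq:few},
\[
d_i^2\le8\mu\sum_h\Pr(h)\sum_{\text{queries on }h}\E_\sigma2^k .
\]
If the queries share their input register, their exceptional sets coincide, and one term of the inner sum suffices.

For a given query, let $Z$ be the set of positions wired to qubits that are not idle. Then $|Z|\le2\lceil n/\ell\rceil\le4n/\ell$, and
\[
\E_\sigma2^k=\sum_{Z'\subseteq Z}\Pr[\text{all positions in $Z'$ are leading}]\le(1+\ell/n)^{|Z|}\le e^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Put $\beta=\lceil n/\ell\rceil$ and $w=\lfloor G/\beta\rfloor+1\le1+2Gm/n$. For $1\le i\le w$, let $\calC_i$ consist of the nodes reached immediately after the $(i\beta)$th gate, together with the leaves reached after fewer gates. Then $\sum_iq_i\le Q$. As $\theta\le\frac\pi6$, Lemmas~\ref{lem:hybrid} and~\ref{lem:window} give
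\[
\frac\pi{12}\le\frac\pi2\sum_{i=1}^wd_i\le\frac\pi2\sqrt{8e^4\mu}\,\sum_{i=1}^w\sqrt{q_i}\le\frac\pi2\sqrt{8e^4\mu\,wQ}.
\]
Hence $wQ=\Omega(1/\mu)$. With a common input register, the second bound of Lemma~\ref{lem:window} gives $w=\Omega(1/\sqrt\mu)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be the gate count and $\lambda=\min\{\log(1/\eps),m\}$, so that $\Gamma=\lambda n/(m\sqrt\mu)$. Let $Q$ be the least even integer that is at least $(1+\eps)\pi/(4\sqrt\mu)$. Insert dummy queries just before the leaves, so that every path makes exactly $Q$ queries. This changes neither the output nor $G$.

Group the queries into $Q/2$ consecutive pairs, and cut immediately before and after each pair. Segments without queries have $d_i=0$.

Let $\gamma_j$ be the expected number of gates inside the $j$th pair in the empty run, so that $\sum_j\gamma_j\le G$. By Lemma~\ref{lem:pair}, this pair has $d_i/2\le2\sqrt\mu\,(1-\frac1{10}2^{-8\gamma_jm/n})$. Its contribution to the sum in Lemma~\ref{lem:hybrid} is therefore at most
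\[
4\sqrt\mu\,(1+4\mu)\Big(1-\frac1{10}2^{-8\gamma_jm/n}\Big).
\]
Summing over $j$ and using convexity,
\[
\arcsin\sqrt{1-\eps}\le\theta+2Q\sqrt\mu\,(1+4\mu)\Big(1-\frac1{10}2^{-16Gm/(nQ)}\Big).
\]

The left side is at least $\frac\pi2(1-\sqrt\eps)$. Also $\theta\le2\sqrt\mu$, and $2Q\sqrt\mu(1+4\mu)$ lies between $\frac\pi2$ and $\frac\pi2+\calO(\eps+\sqrt\mu)$. Consequently $2^{-16Gm/(nQ)}=\calO(\sqrt\eps+\sqrt\mu)$, which is at most $2^{c_0-\lambda/2}$ for an absolute constant $c_0>0$. That is,
\[
G\ge\frac{nQ}{16m}\Big(\frac\lambda2-c_0\Big).
\]
If $\lambda\ge4c_0$, this is $\Omega(\Gamma)$.

If $\lambda<4c_0$, apply Theorem~\ref{thm:tradeoff}. Since $Q\le3/\sqrt\mu$, it gives $1+Gm/n\ge c_1/\sqrt\mu$ for an absolute constant $c_1>0$. For $\mu\le\mu_0=\min\{\frac14,c_1^2/4\}$ we conclude that $G\ge c_1n/(2m\sqrt\mu)=\Omega(\Gamma)$.
\end{proof}

\section{Unknown number of marked elements}\label{sec:unknown}

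The algorithm of Proposition~\ref{prop:sim} needs only an upper bound on the density. We can therefore guess the density on a geometric scale, as in \cite{bbht,brianski}.

For an integer $m\ge1$, let $\theta_m=\arcsin2^{-m/2}$ and let $T$ be the largest integer with $(2T+1)\theta_m\le\frac\pi2$. The procedure $\texttt{Try}(m)$ runs the algorithm of Proposition~\ref{prop:sim} with these $m,T$ and with $\eps=\frac1{64}$. The procedure $\texttt{Try}(0)$ picks a uniformly random string. Each procedure then tests whether its candidate is marked, using one controlled query and $\calO(n)$ gates.

\begin{lem}\label{lem:try}
The procedure $\texttt{Try}(m)$ makes $\calO(2^{m/2})$ queries and uses $\calO(2^{m/2}n/(m+1))$ gates. If $2^{-m-1}<\mu\le2^{-m}$ and $S'\subseteq S$ has at least $K/2$ elements, then its candidate lies in $S'$ with probability at least $\frac1{64}$.
\end{lem}

\begin{proof}
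The costs follow from Proposition~\ref{prop:sim}, and the case $m=0$ is clear. For $m\ge1$ we have $(2T+1)\theta_m>\frac\pi6$ and $\theta_m/2\le\theta\le\theta_m$. Therefore $\sin^2((2T+1)\theta)\ge\sin^2\frac\pi{12}>\frac1{16}$. By \eqref{eq:sim}, the probability in question is at least $\frac1{32}-\frac1{64}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
In round $i=0,1,2,\dots$ run each of $\texttt{Try}(0),\dots,\texttt{Try}(i)$ $128$ times, and stop as soon as a marked element appears. Round $i$ costs $\calO(2^{i/2})$ queries and $\calO(2^{i/2}n/(i+1))$ gates.

Let $m_0=\lfloor\log(N/K)\rfloor$. By Lemma~\ref{lem:try}, each round $i\ge m_0$ fails with probability at most $(63/64)^{128}<\frac14$. So round $m_0+j$ is reached with probability at most $4^{-j}$. The expected number of gates is
\[
\calO\Big(\sum_{i\le m_0}\frac{2^{i/2}n}{i+1}+\sum_{j\ge1}4^{-j}\,\frac{2^{(m_0+j)/2}n}{m_0+1}\Big)=\calO\Big(\frac{2^{m_0/2}n}{m_0+1}\Big).
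\]
In the same way, the expected number of queries is $\calO(2^{m_0/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
We use the threshold method of D\"urr and H\o yer \cite{durr}. Keep an element $y$, initially arbitrary, in one input register of the comparison oracle. On the other register, the oracle then marks the set $S$ of elements smaller than $y$.

In phase $m=0,1,\dots,n$, call $\texttt{Try}(m)$ exactly $64(n-m+3)$ times. Whenever a call returns a smaller element, replace $y$ by it, at a cost of $\calO(n)$ gates.

Suppose that $\mu\le2^{-m}$ when phase $m$ starts, as is the case for $m=0$. While $\mu>2^{-m-1}$, each call returns one of the $\lceil K/2\rceil$ least elements with probability at least $\frac1{64}$, and such an outcome at least halves $K$. So the phase ends with $\mu\le2^{-m-1}$, except with probability at most $e^{-(n-m+3)}$. These probabilities sum to less than $\frac13$. If no phase fails, then finally $\mu<1/N$, which means that $y$ is the minimum.

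Since $n/(m+1)\le n-m+1$, substituting $j=n-m$ bounds both the number of queries and the number of gates by
\[
\calO\Big(\sqrt N\sum_{j\ge0}(j+3)(j+1)2^{-j/2}\Big)=\calO(\sqrt N).\qedhere
\]
\end{proof}

\end{document}
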